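\documentclass[a4paper]{amsart}
\usepackage{amssymb,amscd,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newcommand{\fp}{\mathrm{mod}\text{--}R}
\newcommand{\Mod}{\mathrm{Mod}\text{--}R}

\begin{document}

\title{Flat envelopes and the class $\protect\varinjlim\add M$}
\author{Claude}
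\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem, going back to Enochs (1981), of characterizing the rings over which every module has a flat envelope. Let $R$ be a ring with Jacobson radical $J$. All right $R$-modules have flat envelopes if and only if $R$ is left coherent, the second syzygies of finitely presented left modules become projective modulo a fixed right T-nilpotent ideal, and $\Tor_3^R(R/J,-)$ takes inverse sequences of finitely presented left modules to Mittag-Leffler sequences. It suffices that the countably presented right modules have flat envelopes.

This is the case $M=R$ of a characterization of the finitely presented modules $M$ for which $\varinjlim\add M$ is enveloping. For a commutative ring, the criterion says that the ring is coherent and each of its localizations at maximal ideals either has weak global dimension at most $2$ or is an artinian direct factor. We also show that the existence of flat envelopes is not left-right symmetric, even for noetherian rings.
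\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Flat covers and flat envelopes were introduced by Enochs in \cite{E}, and with them the question of when they exist. Flat covers exist over every ring \cite{BEE}. Envelopes behave differently. Enochs proved that all right modules have flat preenvelopes exactly when the ring is left coherent, but coherence does not ensure that the preenvelopes can be chosen minimal.

There are two classical situations in which they can: when the left coherent ring has weak global dimension at most $2$, and when it is right perfect. Asensio Mayor and Mart\'\i nez Hern\'andez studied the commutative case and the relation to projective envelopes \cite{AM1,AM2,AM3}. Structure theorems are available when the envelopes are required to be monomorphisms and the ring is commutative \cite{S}, or when they are required to be essential monomorphisms \cite{MSV}. We refer to \cite{X} for an account of the subject. To our knowledge, the problem has remained open for general rings.

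Our goal is to solve it with no restriction on the ring or on the envelopes. By Theorem~\ref{flat}, two conditions have to be added to coherence. The first asks that second syzygies be projective modulo a T-nilpotent ideal $I$. The two classical situations are its extreme cases, with $I$ equal to zero and to the Jacobson radical, respectively. The second is a descending chain condition on $\Tor_3$. Both conditions involve only finitely presented modules. The second one can be dropped for noetherian and for semilocal rings, but not in general. For commutative rings we obtain an explicit description (Theorem~\ref{comm}).

The approach comes from the work of Positselski, P\v r\'\i hoda and Trlifaj \cite{PPT}, which does not deal with this problem. They describe the class $\varinjlim\add M$ by means of flat modules over $\End M$. They also recognize members of a class $\varinjlim\mathcal C$ by finding a direct system whose transition maps factor through $\mathcal C$, and interleaving it with a system in $\mathcal C$ \cite[Lemma~5.1]{PPT}. We use their description to treat $\varinjlim\add M$ for any finitely presented module $M$, and we apply the interleaving to the \emph{dual} of a direct system. This produces a reflection into $\varinjlim\add M$ for each module $X$ for which a certain obstruction $H^1X$ vanishes. The chain condition forces $H^1X$ to be projective over a factor ring of $\End M$. That allows us to remove the obstruction in countably many steps, and then to split off everything superfluous that has been added.

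Some other ingredients are also known. The preenveloping property of direct limit closures was characterized by Crawley-Boevey \cite{CB}. For the relation between envelopes of finitely presented modules and projective covers of their duals, see \cite{AM3,An}. The derivation of T-nilpotence from direct sums of envelopes follows Bass \cite{B} and Enochs, cf.\ \cite[\S1.4]{X}. The passage from stabilizing kernels to projectivity is in the spirit of Raynaud and Gruson \cite{RG}.

\section{Preliminaries}\label{prelim}

Throughout, $R$ is an associative unital ring. Unless stated otherwise, a module is a right $R$-module. The category of modules is $\Mod$, and $\fp$ is its full subcategory of finitely presented modules. We write $\Add M$ (respectively, $\add M$) for the class of direct summands of arbitrary (respectively, finite) direct sums of copies of $M$.

Let $\mathcal L$ be a class of modules. A map $f\colon X\to L$ with $L\in\mathcal L$ is an \emph{$\mathcal L$-preenvelope} if every map from $X$ to a module in $\mathcal L$ factors through $f$. It is an \emph{$\mathcal L$-envelope} if, in addition, every $g\in\End L$ with $gf=f$ is an automorphism. The class $\mathcal L$ is \emph{enveloping} if all modules have $\mathcal L$-envelopes. Factoring an envelope and a preenvelope through each other gives the following standard fact.

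\begin{enumerate}
\item[($\ast$)] If $X$ has an $\mathcal L$-envelope and $f\colon X\to L$ is an $\mathcal L$-preenvelope, then $L=L'\oplus L''$, where $\im f\subseteq L'$ and $X\to L'$ is an $\mathcal L$-envelope.
\end{enumerate}

\emph{Until the end of Section~\ref{suff}, $M$ is a fixed finitely presented module, $S=\End M$, $J$ is the Jacobson radical of $S$, and $\mathcal L=\varinjlim\add M$.} Preenvelopes and envelopes are taken with respect to this class. For a module $X$, put
$$X_*=\Hom_R(M,X),\qquad X^*=\Hom_R(X,M).$$
These are a right and a left $S$-module, respectively.

\begin{lemma}\label{dict}
\begin{enumerate}
\item The functor $L\mapsto L_*$ is an equivalence between $\mathcal L$ and the category of flat right $S$-modules. It takes $\Add M$ onto the projective modules. The class $\mathcal L$ is closed under direct sums, direct summands and direct limits.
\item For $X\in\fp$ and $L\in\mathcal L$, composition gives an isomorphism $L_*\otimes_SX^*\cong\Hom_R(X,L)$.
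\item The functor $E\mapsto E^*$ is a duality between $\add M$ and the finitely generated projective left $S$-modules. Moreover, $\Hom_R(X,E)\cong\Hom_S(E^*,X^*)$ for $E\in\add M$ and any module $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~3.3]{PPT}, $\mathcal L$ consists of the modules isomorphic to $F\otimes_SM$ with $F$ flat. The natural map $F\to(F\otimes_SM)_*$ is bijective when $F$ is finitely generated and free. As $M$ is finitely presented, it is bijective for all flat $F$ by the Govorov--Lazard theorem. This yields (i). The isomorphisms in (ii) and (iii) are clear for $L=M$ and $E=M$. They pass to finite direct sums and summands, and the one in (ii) also to direct limits.
\end{proof}

Let $e\colon X\to E$ be a map with $X\in\fp$ and $E\in\add M$. By the lemma, $e$ is a preenvelope if and only if $e^*$ is surjective, and an envelope if and only if $e^*$ is a projective cover. In particular, a finite direct sum of such envelopes is an envelope.

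An ideal $I$ of $S$ is \emph{right T-nilpotent} if for every sequence $a_0,a_1,\dots$ in $I$ there is an $n$ with $a_n\cdots a_1a_0=0$. Equivalently, $AI\ne A$ for every non-zero right $S$-module $A$ \cite[28.3]{AF}. Such an ideal is nil, hence contained in $J$.

\begin{lemma}\label{tnil}
Let $I$ be a right T-nilpotent ideal of $S$.
\begin{enumerate}
\item Let $g\colon A\to F$ be a map of right $S$-modules. If $g$ is surjective modulo $I$, then it is surjective. If $g$ is bijective modulo $I$ and $F$ is flat, then $g$ is bijective.
\item If $P$ is a projective right $S$-module, then each decomposition of $P/PI$ into two direct summands lifts to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cokernel $C$ of $g$ satisfies $C=CI$, so $C=0$. In the second case, $0\to\Ker g\to A\to F\to0$ stays exact modulo $I$, so $\Ker g=0$ for the same reason.

(ii) Lift the projection onto the first summand to $x\in\End P$, and put $y=x(x-1)$. Then $y(P)\subseteq PI$. The direct limit $A$ of $P\overset y\to P\overset y\to\cdots$ thus satisfies $A=AI$, so $A=0$. This means that each element of $P$ is killed by a power of $y$. Hence $P=\bigcup_n\Ker(x-1)^n\oplus\bigcup_n\Ker x^n$, and this decomposition lifts the given one.
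\end{proof}

\section{Admissible ideals and the functors $H^n$}\label{functors}

We will be concerned with the following three conditions.

\begin{enumerate}
\item[(E1)] The left $S$-module $X^*$ is finitely generated for each $X\in\fp$.
\item[(E2)] There is a right T-nilpotent ideal $I$ of $S$ such that $X^*/IX^*$ is a projective $S/I$-module for each $X\in\fp$.
\item[(E3)] For each sequence $X_0\to X_1\to\cdots$ in $\fp$, the descending chain of the images of $\Tor_1^S(S/J,X_n^*)\to\Tor_1^S(S/J,X_0^*)$ stabilizes.
\end{enumerate}

It is convenient to rephrase the first two.

\begin{definition}
Let $I\subseteq J$ be an ideal of $S$. An \emph{$I$-approximation} of $X\in\fp$ is a map $e\colon X\to E$ with $E\in\add M$ such that $e^*$ is surjective and $\Ker e^*\subseteq IE^*$. We call $I$ \emph{admissible} if each $X\in\fp$ has an $I$-approximation.
\end{definition}

If some ideal is admissible, then so is $J$.

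\begin{lemma}\label{adm}
Conditions {\rm(E1)} and {\rm(E2)} hold if and only if $S$ has a right T-nilpotent admissible ideal.
\end{lemma}

\begin{proof}
An $I$-approximation gives $X^*/IX^*\cong E^*/IE^*$, which proves the `if' part. Conversely, let $I$ be as in (E2) and $X\in\fp$. By Lemma~\ref{tnil}(ii), idempotent matrices lift modulo $I$. So $X^*/IX^*\cong P/IP$ for a finitely generated projective left $S$-module $P$. Lift this isomorphism to a map $P\to X^*$. Its kernel lies in $IP$, and it is surjective by (E1) and Nakayama's lemma. By Lemma~\ref{dict}(iii), it is the dual of an $I$-approximation.
\end{proof}

For the rest of this section, let $I$ be an admissible ideal and $\bar S=S/I$. For $X\in\fp$ and $n\ge0$, put
$$T_nX=\Tor_n^S(\bar S,X^*),\qquad H^nX=\Hom_{\bar S}(T_nX,\bar S).$$
Let $e\colon X\to E$ be an $I$-approximation with cokernel $Q$. In the exact sequence $0\to Q^*\to E^*\to X^*\to0$, the first map becomes zero after tensoring with $\bar S$. Therefore
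\begin{equation}\label{shift}
T_0E\cong T_0X,\qquad T_{n+1}X\cong T_nQ\quad(n\ge0).
\end{equation}
Since $Q\in\fp$, induction shows that all the $T_nX$, and hence all the $H^nX$, are finitely generated projective $\bar S$-modules.

Each $H^n$ is a covariant additive functor from $\fp$ to right $\bar S$-modules. Every such functor extends, uniquely up to isomorphism, to a functor on $\Mod$ commuting with direct limits, see \cite{CB}. We denote the extension again by $H^n$. We have $H^0M\cong\bar S$. The natural map $X_*\otimes_SH^0M\to H^0X$ is bijective for $X\in\add M$, and both sides commute with direct limits. So there is a natural isomorphism
\begin{equation}\label{hzero}
H^0L\cong L_*/L_*I\qquad(L\in\mathcal L).
\end{equation}

If $Y$ is a direct sum of finitely presented modules, then by an $I$-approximation $e\colon Y\to E$ we mean a direct sum of $I$-approximations of the summands. It is a preenvelope with $E\in\Add M$, and its cokernel $Q$ is again a direct sum of finitely presented modules. By \eqref{shift}, $H^0e$ is an isomorphism, and there is an isomorphism $\partial\colon H^0Q\to H^1Y$.

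\begin{lemma}\label{exact}
Let $e\colon Y\to E$ and $Q$ be as above, and let $t\colon Y\to X$ be any map. Form the pushout
$$\begin{CD}
Y@>{e}>>E@>>>Q@>>>0\\
@V{t}VV@VVV@|\\
X@>{u}>>Z@>>>Q@>>>0.
\end{CD}$$
Then every map from $X$ to a module in $\mathcal L$ factors through $u$, and the sequence
$$0\to H^0X\to H^0Z\to H^0Q\xrightarrow{\,H^1t\,\circ\,\partial\,}H^1X\to H^1Z$$
is exact. If $X,Y\in\fp$, then $\im T_1t$ and $\Ker H^1t$ are direct summands of $T_1Y$ and $H^1Y$, respectively.
\end{lemma}

\begin{proof}
The first claim holds because $e$ is a preenvelope.

Assume that $X\in\fp$ and that the sum defining $Y$ is finite. Then $0\to Q^*\to Z^*\to X^*\to0$ is exact, and it maps to $0\to Q^*\to E^*\to Y^*\to0$. We obtain a long exact sequence
$$\cdots\to T_1Z\to T_1X\to T_0Q\to T_0Z\to T_0X\to0,$$
in which $T_1X\to T_0Q$ is $T_1t$ followed by the isomorphism $T_1Y\cong T_0Q$. The sequence consists of projective $\bar S$-modules and is bounded on the right, so it is split exact. Its $\bar S$-dual is split exact as well. This proves the remaining claims in this case.

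If the sum is finite and $X$ is arbitrary, then $t$ is a direct limit of maps $Y\to X_i$ with $X_i\in\fp$. The sequence for $t$ is the direct limit of the sequences for these maps, so it is exact. The general case follows by taking the direct limit over the finite subsums of $Y$.
\end{proof}

\begin{construction}\label{ladder}
Let $X_0\to X_1\to\cdots$ be a sequence in $\fp$. Choose $I$-approximations $e_n\colon X_n\to E_n$ with cokernels $Q_n$, and $I$-approximations $e_n'\colon Q_n\to E_n'$. As these are preenvelopes, there are commutative diagrams
$$\begin{CD}
X_n@>{e_n}>>E_n@>>>Q_n@>{e_n'}>>E_n'\\
@VVV@VVV@VVV@VVV\\
X_{n+1}@>{e_{n+1}}>>E_{n+1}@>>>Q_{n+1}@>{e_{n+1}'}>>E_{n+1}'.
\end{CD}$$
By the naturality of connecting homomorphisms, the isomorphisms $H^1X_n\cong H^0Q_n\cong H^0E_n'$ form an isomorphism of direct systems.
\end{construction}

\begin{lemma}\label{forms}
For a sequence $X_0\to X_1\to\cdots$ in $\fp$, the following are equivalent.
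\begin{enumerate}
\item The chain of images in {\rm(E3)} stabilizes.
\item The images $B_n$ of the maps $T_1X_n\to T_1X_0$ stabilize.
\item The kernels of the maps $H^1X_0\to H^1X_n$ stabilize.
\end{enumerate}
\end{lemma}

\begin{proof}
In the notation of Construction~\ref{ladder}, we have $T_1X_n\cong Q_n^*/IQ_n^*$ and $\Tor_1^S(S/J,X_n^*)\cong Q_n^*/JQ_n^*$, compatibly with the transition maps. By Lemma~\ref{exact}, the $B_n$ are direct summands of $T_1X_0$. So the images in (i) are the modules $B_n/JB_n$, and (i) is equivalent to (ii) by Nakayama's lemma. The kernels in (iii) are the annihilators of the summands $B_n$ in the dual of $T_1X_0$. So (ii) is equivalent to (iii).
\end{proof}

\section{Envelopes of countably presented modules}\label{nec}

In this section, we show that (E1)--(E3) are necessary.

\begin{proposition}\label{nec1}
If every countably presented module has an envelope, then $S$ has a right T-nilpotent admissible ideal.
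\end{proposition}

\begin{proof}
Let $e\colon X\to E$ be an envelope of $X\in\fp$. By Lemma~\ref{dict}(ii), $e=ba$ for some $a\colon X\to M^n$ and $b\colon M^n\to E$. Also $a=ce$ for some $c$. Then $bc$ is an automorphism, so $E\in\add M$.

Let $I\subseteq S$ be the set of all composites $\psi x$, where $e\colon X\to E$ is an envelope of a finitely presented module, $x\in E_*$, and $\psi\in\Ker e^*$. This set is closed under multiplication by $S$ on both sides. It is closed under addition because finite direct sums of such envelopes are envelopes. So $I$ is an ideal. Write $1_E=\sum_kx_k\pi_k$ with $x_k\in E_*$ and $\pi_k\in E^*$. Then each $\psi\in\Ker e^*$ equals $\sum_k(\psi x_k)\pi_k\in IE^*$. It remains to show that $I$ is right T-nilpotent.

Let $a_n=\psi_nx_n$ $(n<\omega)$ be elements of $I$ coming from envelopes $e_n\colon X_n\to E_n$. The map $e=\bigoplus_ne_n$ into $E=\bigoplus_nE_n$ is a preenvelope of a countably presented module. By ($\ast$), there is an idempotent $p\in\End E$ with $pe=e$ such that $e$ is an envelope when viewed as a map into $\im p$. For each $m$, the corner of $p$ on $E_0\oplus\dots\oplus E_m$ fixes the envelope $e_0\oplus\dots\oplus e_m$, so it is an automorphism. Hence $p$ is injective. Thus $p=1$, and $e$ is an envelope.

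Define $s\in\End E$ by $s\restriction E_n=x_{n+1}\psi_n\colon E_n\to E_{n+1}$. Then $se=0$, so $1-s$ is an automorphism. Hence $x_0=(1-s)y$ for some $y\colon M\to E$. The $m$th component of $y$ is $s^mx_0=x_ma_{m-1}\cdots a_0$. It is zero for large $m$, since $M$ is finitely generated. Applying $\psi_m$ gives $a_m\cdots a_0=0$.
\end{proof}

\begin{proposition}\label{nec2}
If every countably presented module has an envelope, then {\rm(E3)} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{nec1}, the ideal $J$ is admissible. We use the functors $H^n$ associated with $I=J$. First we observe the following.

\begin{enumerate}
\item[($\ast\ast$)] If $f\colon Z\to L$ is an envelope, $N\in\Add M$, and $\rho\colon L\to N$ satisfies $\rho f=0$, then $H^0\rho=0$.
\end{enumerate}

Indeed, for $x\in L_*$ and $\psi\in N^*$, the map $1-x\psi\rho$ is an automorphism of $L$. So $1-\psi\rho x$ is invertible in $S$. Since $\psi$ can be replaced by any left multiple, $\psi\rho x\in J$. As $N\in\Add M$, this gives $\rho x\in N_*J$, and ($\ast\ast$) follows from \eqref{hzero}.

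Now take a sequence $X_0\to X_1\to\cdots$ in $\fp$ and apply Construction~\ref{ladder}. Summing over $n$, we get maps
$$Y\overset e\longrightarrow E\overset q\longrightarrow Q\overset{e'}\longrightarrow E',$$
where $Y=\bigoplus_nX_n$. Put $d=e'q$. Let $\sigma$, $\tilde\sigma$ and $\sigma'$ be the endomorphisms `identity minus shift' of $Y$, $E$ and $E'$ given by the vertical maps of the construction. Then $e\sigma=\tilde\sigma e$ and $d\tilde\sigma=\sigma'd$. Consider the countably presented module
$$Z=(Y\oplus E)/\{(\sigma y,-ey)\mid y\in Y\}$$
and the map
$$\zeta\colon Z\to E\oplus E',\qquad (y,x)\mapsto(ey+\tilde\sigma x,\,dx).$$

The map $\zeta$ is a preenvelope. Indeed, given $g\colon Z\to L\in\mathcal L$, its composite with $Y\to Z$ has the form $ae$ for some $a\colon E\to L$. Then $g-(a,0)\zeta$ factors through the cokernel $Q$ of $Y\to Z$, and hence through the second component of $\zeta$.

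By ($\ast$), there is an idempotent $p\in\End(E\oplus E')$ such that $p\zeta=0$ and $Z\to\Ker p$ is an envelope. The map $\delta=(d,-\sigma')\colon E\oplus E'\to E'$ satisfies $\delta\zeta=0$. So ($\ast\ast$) gives
$$H^0\delta=H^0(\delta p).$$

Let $\alpha$ and $\beta$ be the restrictions of $p$ to $E$ and $E'$. The equation $p\zeta=0$ says that $\alpha e=0$ and $\alpha\tilde\sigma+\beta d=0$. As $e'$ is a preenvelope, the former gives $\alpha=\gamma d$ for some $\gamma\colon E'\to E\oplus E'$. The latter then shows that $\rho=\beta+\gamma\sigma'$ satisfies $\rho e'=0$. Since $H^0e'$ is bijective, $H^0\rho=0$. Now $p=\gamma\delta+(0,\rho)$, whence
$$H^0\delta=H^0\delta\circ H^0\gamma\circ H^0\delta.$$
Also $H^0d=0$, because $de=0$ and $H^0e$ is bijective. So $\tau=H^0\sigma'$ satisfies $\tau=\tau\gamma'\tau$ for some $\gamma'$.

Put $A_n=H^1X_n$ and $A=\varinjlim A_n$, with structure maps $h_{mn}\colon A_n\to A_m$ and $h_n\colon A_n\to A$. The map $\tau$ is the monomorphism in the canonical presentation $0\to\bigoplus_nA_n\to\bigoplus_nA_n\to A\to0$. Hence $\gamma'\tau=1$, and the presentation has a section $\lambda\colon A\to\bigoplus_nA_n$.

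As $A_0$ is finitely generated, $\im\lambda h_0\subseteq\bigoplus_{n\le m}A_n$ for some $m$. Thus $h_0=h_m\mu$ for a map $\mu\colon A_0\to A_m$ vanishing on $\Ker h_0$. By finite generation again, $h_{k0}=h_{km}\mu$ for some $k\ge m$. So $\Ker h_0=\Ker h_{k0}$, and Lemma~\ref{forms} applies.
\end{proof}

\section{Construction of envelopes in $\protect\varinjlim\add M$}\label{suff}

In the next two lemmas, $I$ is a right T-nilpotent admissible ideal, and the functors $H^n$ are those associated with $I$. The first lemma rests on the interleaving argument of \cite[Lemma~5.1]{PPT}, applied to a dual system.

\begin{lemma}\label{reflect}
Let $X$ be a module with $H^1X=0$. Then there is a map $\eta\colon X\to L$ with $L\in\mathcal L$ such that $H^0\eta$ is bijective and $\Hom_R(\eta,L')$ is bijective for all $L'\in\mathcal L$.
\end{lemma}

\begin{proof}
Write $X$ as the direct limit of a system $(X_i,f_{ji})$ in $\fp$ whose index set has no largest element.

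We claim that for each $i$ there is $j>i$ such that $f_{ji}^*\colon X_j^*\to X_i^*$ factors through a finitely generated projective left $S$-module. The modules $H^1X_k$ are finitely generated and their direct limit is zero. So there are $i=i_0<i_1<\cdots$ such that all the maps $H^1X_{i_n}\to H^1X_{i_{n+1}}$ vanish. Apply Construction~\ref{ladder} to the sequence $(X_{i_n})$. The module $E_\infty'=\varinjlim E_n'\in\mathcal L$ satisfies $H^0E_\infty'=0$. By \eqref{hzero} and T-nilpotence, $E'_\infty=0$. Hence $E_0'\to E_m'$ is zero for some $m>0$.

It follows that the composite $Q_0\to Q_m\to E_m'$ is zero. Since $(e_m')^*$ is surjective, $Q_m^*\to Q_0^*$ is zero. Thus $E_m^*\to E_0^*$ induces a map $X_{i_m}^*\cong E_m^*/Q_m^*\to E_0^*$. Its composite with $e_0^*$ is $f_{i_mi}^*$, which proves the claim.

Let $U$ be the set of all pairs $u=(i,j)$ as in the claim. For each of them, fix $G_u\in\add M$ and a factorization
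$$f_{ji}^*\colon X_j^*\overset{\beta_u}\longrightarrow G_u^*\overset{\alpha_u}\longrightarrow X_i^*.$$
Write $u=(i,j)\prec v=(i',j')$ if $j\le i'$. By the claim, $U$ is directed, and the monotone map $u\mapsto i(u)=i$ is onto the index set. For $u\prec v$, put
$$\theta_{uv}=\beta_uf_{i'j}^*\colon X_{i'}^*\to G_u^*,\qquad p_{uv}=\theta_{uv}\alpha_v\colon G_v^*\to G_u^*.$$
Then $\alpha_u\theta_{uv}=f_{i'i}^*$, and $p_{uv}p_{vw}=p_{uw}$ for $u\prec v\prec w$. So $(\alpha_u)$ is a morphism of inverse systems $(G_u^*)\to(X_{i(u)}^*)$, and the $\theta_{uv}$ are diagonals making both triangles in each of its squares commute. Consequently, $(\alpha_u)$ induces an isomorphism of inverse limits after applying any covariant functor, and of direct limits after applying any contravariant one.

By Lemma~\ref{dict}(iii), $(\alpha_u)$ is dual to a morphism of direct systems $(X_{i(u)})\to(G_u)$. Let $\eta\colon X\to L=\varinjlim G_u$ be its direct limit. The functor $\Hom_S(-,\bar S)$ shows that $H^0\eta$ is bijective. The functor $L'_*\otimes_S-$, together with Lemma~\ref{dict}(ii), shows that $\Hom_R(\eta,L')$ is bijective.
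\end{proof}

\begin{lemma}\label{proj}
Assume {\rm(E3)}. Then $H^1X$ is a projective $\bar S$-module for every module $X$.
\end{lemma}

\begin{proof}
First, let $t\colon Y\to Z$ be a map with $Y\in\fp$. Write $t$ as a direct limit of maps $t_i\colon Y\to Z_i$ with $Z_i\in\fp$. By Lemma~\ref{exact}, the modules $\Ker H^1t_i$ form a directed family of direct summands of $H^1Y$. The family has a largest member, for otherwise some sequence $Y\to Z_{i_0}\to Z_{i_1}\to\cdots$ would violate Lemma~\ref{forms}(iii). That member is $\Ker H^1t$. So $\im H^1t$ is projective.

Choose maps $t_\alpha\colon Y_\alpha\to X$ $(\alpha<\kappa)$ with $Y_\alpha\in\fp$ such that the images of the $H^1t_\alpha$ generate $H^1X$. The submodules $B_\beta=\sum_{\alpha<\beta}\im H^1t_\alpha$ $(\beta\le\kappa)$ form a continuous chain from $0$ to $H^1X$. Applied to $\bigoplus_{\alpha<\beta}Y_\alpha\to X$, Lemma~\ref{exact} gives a map $u_\beta\colon X\to Z_\beta$ with $\Ker H^1u_\beta=B_\beta$. Hence
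$$B_{\beta+1}/B_\beta\cong\im H^1(u_\beta t_\beta),$$
and this module is projective by the first paragraph. Thus $H^1X\cong\bigoplus_{\beta<\kappa}B_{\beta+1}/B_\beta$ is projective.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $R$ be a ring, $M$ a finitely presented module, and $\mathcal L=\varinjlim\add M$. The following are equivalent.
\begin{enumerate}
\item The class $\mathcal L$ is enveloping.
\item Every countably presented module has an $\mathcal L$-envelope.
\item Conditions {\rm(E1)}, {\rm(E2)} and {\rm(E3)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By Lemma~\ref{adm} and Propositions~\ref{nec1} and~\ref{nec2}, (ii) implies (iii). Assume (iii), fix a right T-nilpotent admissible ideal $I$, and let $X$ be a module.

It suffices to find a preenvelope $f\colon X\to L_0$ with $H^0f$ bijective. Indeed, if $g\in\End L_0$ and $gf=f$, then $H^0g$ is the identity. By \eqref{hzero} and Lemmas~\ref{tnil}(i) and~\ref{dict}(i), $g$ is then an automorphism.

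\smallskip
\emph{Step 1: removing the obstruction.} We define a sequence $X=X_0\to X_1\to\cdots$. Given $X_n$, choose a direct sum $Y_n$ of finitely presented modules and a map $t_n\colon Y_n\to X_n$ with $H^1t_n$ surjective. Take an $I$-approximation of $Y_n$, with cokernel $Q_n$, and let $u_n\colon X_n\to X_{n+1}$ be its pushout along $t_n$. By Lemma~\ref{exact}, $H^1u_n=0$, and there is an exact sequence
$$0\to H^0X_n\to H^0X_{n+1}\to H^0Q_n\to H^1X_n\to0.$$
Put $X_\omega=\varinjlim X_n$. Then $H^1X_\omega=0$. Let $\eta\colon X_\omega\to L$ be given by Lemma~\ref{reflect}. Each map from $X$ to a module in $\mathcal L$ extends successively along all the $u_n$, and then along $\eta$. So $X\to X_\omega\to L$ is a preenvelope.

\smallskip
\emph{Step 2: identifying what was added.} Let $Q_n\to E_n'$ be an $I$-approximation, and identify $H^0Q_n$ with $H^0E_n'$. By Lemma~\ref{proj}, the kernel of $H^0Q_n\to H^1X_n$ is a direct summand. By Lemmas~\ref{tnil}(ii) and~\ref{dict}(i), there is a decomposition $E_n'=N_n\oplus N_n'$ such that this kernel equals $H^0N_n$. Let $r_n$ be the composite $X_{n+1}\to Q_n\to E_n'\to N_n$. Then $r_nu_n=0$, and
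\begin{equation}\label{step}
0\to H^0X_n\to H^0X_{n+1}\xrightarrow{H^0r_n}H^0N_n\to0
\end{equation}
is exact.

Define maps $g_n\colon X_n\to\bigoplus_{k<n}N_k$ recursively, starting with $g_0=0$. Given $g_n$, choose $\tilde g_n$ with $\tilde g_nu_n=g_n$, and let $g_{n+1}$ have the components $\tilde g_n$ and $r_n$. These maps are compatible, and their composites with $X\to X_n$ are zero. By \eqref{step} and induction, $H^0g_n$ is surjective with kernel $H^0X$. In the limit, we obtain a map $g_\omega\colon X_\omega\to N=\bigoplus_nN_n\in\Add M$ which vanishes on the image of $X$, and an exact sequence
\begin{equation}\label{limit}
0\to H^0X\to H^0X_\omega\xrightarrow{H^0g_\omega}H^0N\to0.
\end{equation}

\smallskip
\emph{Step 3: splitting it off.} Write $g_\omega=h\eta$ with $h\colon L\to N$. As $H^0h$ is surjective, so is $h_*$ by Lemma~\ref{tnil}(i). Since $N_*$ is projective, $h$ is a split epimorphism. Put $L_0=\Ker h\in\mathcal L$. The preenvelope from Step~1 has its image in $L_0$, so it gives a preenvelope $f\colon X\to L_0$. Finally, $H^0L_0=\Ker H^0h$ and $H^0\eta$ is bijective. So $H^0f$ is bijective by \eqref{limit}.
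\end{proof}

\section{The case of flat modules}\label{flatcase}

From now on, $M=R$. Then $S=R$, $J$ is the Jacobson radical of $R$, and $\mathcal L$ is the class of flat modules. By a \emph{second syzygy} we mean the kernel of a homomorphism between finitely generated projective \emph{left} $R$-modules.

\begin{theorem}\label{flat}
The following are equivalent for any ring $R$.
\begin{enumerate}
\item Every right $R$-module has a flat envelope.
\item Every countably presented right $R$-module has a flat envelope.
\item The ring $R$ is left coherent, and the following two conditions hold.
\begin{enumerate}
\item[(a)] There is a right T-nilpotent ideal $I$ of $R$ such that $K/IK$ is a projective $R/I$-module for every second syzygy $K$.
\item[(b)] For each sequence $C_0\leftarrow C_1\leftarrow\cdots$ of finitely presented left $R$-modules, the images of $\Tor_3^R(R/J,C_n)\to\Tor_3^R(R/J,C_0)$ stabilize.
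\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
A presentation $P_1\to P_0\to X\to0$ by finitely generated projective modules gives an exact sequence
$$0\to X^*\to P_0^*\to P_1^*\to C\to0.$$
Every map between finitely generated projective left modules arises in this way. So the modules $X^*$ with $X\in\fp$ are, up to isomorphism, exactly the second syzygies. Thus (E1) says that $R$ is left coherent, and (E2) is (a).

The same sequence gives $\Tor_1^R(R/J,X^*)\cong\Tor_3^R(R/J,C)$, naturally with respect to morphisms of presentations. Lifting a sequence $X_0\to X_1\to\cdots$ to presentations and dualizing yields a sequence $C_0\leftarrow C_1\leftarrow\cdots$, and vice versa. Hence (E3) is equivalent to (b), and Theorem~\ref{main} applies.
\end{proof}

For several classes of rings, the criterion becomes shorter.

\begin{corollary}\label{special}
\begin{enumerate}
\item If $R/J$ is left or right noetherian, for example if $R$ is semilocal, then {\rm(b)} can be omitted from Theorem~\ref{flat}.
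\item Let $R$ be left noetherian with prime radical $N$. Then all right modules have flat envelopes if and only if $K/NK$ is a projective $R/N$-module for every second syzygy $K$.
\item Let $R$ be semiprime. Then all right modules have flat envelopes if and only if $R$ is left coherent of weak global dimension at most $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Under coherence and (a), the ideal $J$ is admissible. For $I=J$, Lemma~\ref{forms}(ii) and (iii) concern chains of direct summands in a finitely generated left and right $R/J$-module, respectively. In a noetherian module, such chains stabilize.

(ii) The ideal $N$ is nilpotent and contains all nil ideals, by Levitzki's theorem. Projectivity of $K/IK$ over $R/I$ is preserved when $I$ is enlarged. So the claim follows from (i).

(iii) If $I$ is an ideal and $0\ne a_0\in I$, choose $r_n\in R$ recursively so that $a_{n+1}=a_nr_na_n\ne0$. Then $a_{n+1}=(a_nr_n)\cdots(a_0r_0)a_0$, so $I$ is not right T-nilpotent. Hence (a) says that all second syzygies are projective. For a left coherent ring, this means that the weak global dimension is at most $2$, and then (b) is trivial.
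\end{proof}

Coherence is not left-right symmetric, so neither is the existence of flat envelopes. The next example shows that the asymmetry persists for noetherian rings.

\begin{example}\label{asym}
Let $p$ be a prime, and let $R$ be the factor ring of
$$\begin{pmatrix}\mathbb Z&\mathbb F_p&\mathbb F_p\\0&\mathbb F_p&\mathbb F_p\\0&0&\mathbb F_p\end{pmatrix}$$
by the upper right corner. It is finitely generated as an abelian group, hence noetherian on both sides. Denote the matrix units by $e_{ij}$. The prime radical is $N=\mathbb F_pe_{12}+\mathbb F_pe_{23}$, and $R/N=\mathbb Z\times\mathbb F_p\times\mathbb F_p$.

The map $Re_{22}\to Re_{33}$ given by right multiplication by $e_{23}$ has kernel $K=\mathbb F_pe_{12}$. Here $NK=0$, and $K$ is a non-zero torsion module over the factor $\mathbb Z$ of $R/N$. By Corollary~\ref{special}(ii), some right $R$-module has no flat envelope.

On the other hand, let $K$ be a submodule of a finitely generated free right module. As $Ne_{11}=0$, we have $(K/KN)e_{11}\cong Ke_{11}$. This group is free, because $Re_{11}\cong\mathbb Z$. So $K/KN$ is projective over $R/N$. Applying Corollary~\ref{special}(ii) to the opposite ring, we see that every left $R$-module has a flat envelope.
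\end{example}

\section{The commutative case}\label{commutative}

Over a commutative ring, multiplication by scalars provides enough sequences to make (E3) explicit. The following theorem should be compared with the earlier results in \cite{E,AM1,AM2,S}.

\begin{theorem}\label{comm}
Let $R$ be a commutative ring. Every $R$-module has a flat envelope if and only if $R$ is coherent and each maximal ideal $\mathfrak m$ satisfies at least one of the following conditions.
\begin{enumerate}
\item The ring $R_{\mathfrak m}$ has weak global dimension at most $2$.
\item There is an idempotent $\varepsilon_{\mathfrak m}\notin\mathfrak m$ such that $R\varepsilon_{\mathfrak m}$ is a local artinian ring.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that flat envelopes exist. Then $R$ is coherent, (E3) holds, and there is a T-nilpotent admissible ideal $I$. Put $\bar R=R/I$. Let $\mathfrak m$ be a maximal ideal which fails (i). Then some second syzygy over $R_{\mathfrak m}$ is not projective. Clearing denominators, we find $X\in\fp$ such that $(X^*)_{\mathfrak m}$ is not projective.

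Let $Q$ be the cokernel of an $I$-approximation of $X$. Then $(Q^*)_{\mathfrak m}\ne0$. So the finitely generated projective $\bar R$-module $T=T_1X\cong Q^*/IQ^*$ satisfies $T_{\mathfrak m}\ne0$. The annihilator of $T$ in $\bar R$ is generated by an idempotent, and idempotents lift modulo $I$. Hence there is an idempotent $\varepsilon\in R\setminus\mathfrak m$ such that $T$ is a faithfully flat $\bar R\varepsilon$-module.

Given $a_0,a_1,\ldots\in R$, apply Lemma~\ref{forms} to $X\overset{a_0}\to X\overset{a_1}\to\cdots$. The chain of submodules $a_n\cdots a_0T$ stabilizes. By faithful flatness, so does the chain of ideals $a_n\cdots a_0\bar R\varepsilon$. Thus $\bar R\varepsilon$ satisfies the descending chain condition on principal ideals, so it is perfect by \cite[Theorem~P]{B}. As $I$ is T-nilpotent, $R\varepsilon$ is perfect too. A commutative coherent perfect ring is artinian \cite[Theorems~3.3 and~3.4]{C}. So $R\varepsilon$ is a finite product of local artinian rings, and (ii) follows.

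Conversely, let $\Lambda$ be the set of maximal ideals satisfying (ii). These are isolated points of the spectrum of $R$. Put $I=\bigoplus_{\mathfrak m\in\Lambda}\mathfrak m\varepsilon_{\mathfrak m}$. Each element of $I$ is annihilated by a power of $I$, so $I$ is T-nilpotent.

Let $X\in\fp$. The module $K=X^*$ is finitely presented, so the set $V$ of primes $\mathfrak p$ for which $K_{\mathfrak p}$ is not free is closed. No maximal ideal satisfying (i) lies in $V$. Hence each $\mathfrak p\in V$ is contained in a member of $\Lambda$, and therefore equals it. Being discrete and quasi-compact, $V$ is finite. Put $\varepsilon=\sum_{\mathfrak m\in V}\varepsilon_{\mathfrak m}$. Then $K(1-\varepsilon)$ is projective, $R\varepsilon$ is artinian, and $R\varepsilon/I\varepsilon$ is a finite product of fields. It follows that $K/IK$ is projective over $R/I$, and that
$$\Tor_1^R(R/J,K)\cong\Tor_1^{R\varepsilon}(R\varepsilon/J\varepsilon,K\varepsilon)$$
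has finite length. So (E1)--(E3) hold.
\end{proof}

The chain condition (b) cannot be dropped from Theorem~\ref{flat}, even for commutative rings.

\begin{example}\label{boole}
Let $B$ be an infinite Boolean ring and $R=B[x]/(x^2)$. Each matrix over $R$ has its entries in $R_0=B_0[x]/(x^2)$ for a finite subring $B_0\subseteq B$. Since $B_0$ is a product of fields, $R$ is flat over $R_0$. So the kernel of the matrix is $K\cong B\otimes_{B_0}K_0$ for a finite $R_0$-module $K_0$. Thus $K$ is finitely generated and $K/xK$ is projective over $B$. It follows that $R$ is coherent and satisfies (a) with $I=xR$. In particular, every finitely presented module has a flat envelope.

However, all localizations of $R$ at maximal ideals are isomorphic to $\mathbb F_2[x]/(x^2)$, which has infinite weak global dimension. The spectrum of $R$ is infinite and compact, so it has a non-isolated point. By Theorems~\ref{comm} and~\ref{flat}, some countably presented module has no flat envelope.
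\end{example}

\section{Open problems}\label{problems}

{\it Problem 1}: For which modules $M$, not necessarily finitely presented, is $\varinjlim\add M$ enveloping? The functor $-\otimes_SM$ need not be full on flat modules in this generality, so Lemma~\ref{dict} is no longer available.

\medskip
{\it Problem 2}: Let $\mathcal D$ be a class of modules closed under products, direct limits and pure submodules. If all countably presented modules have $\mathcal D$-envelopes, is $\mathcal D$ enveloping? By Theorem~\ref{main}, this is so when $\mathcal D=\varinjlim\add M$ for some $M\in\fp$.

\end{document}
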